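\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\QV}{\mathbb{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\renewcommand{\a}{\alpha}
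\newcommand{\FW}{Feller--Wentzell}

\begin{document}

\title[Brownian Motions on Arbitrary Metric Graphs]{Brownian Motions on Arbitrary Metric Graphs with Non-Local Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian motions in the sense of It\^o--McKean are studied on metric graphs with countably many vertices and a possibly uncountable family of edges of arbitrary lengths. Such a process obeys a non-local \FW\ condition at a vertex exactly if it does not pass from there to other vertices instantly, which is automatic when the vertices do not accumulate. All processes with this property at every vertex are constructed pathwise, and their generators are determined. They correspond bijectively to \FW\ data together with a transfinite sequence of return kernels, which act as boundary conditions at infinity. The \FW\ data alone classify all Brownian motions if and only if there are finitely many vertices. For finite graphs, this settles the problem of the generator domain left open by Werner.
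\end{abstract}

\maketitle

\section{Introduction}

We construct and classify Brownian motions on a metric graph $\cG$ that may have infinitely many vertices and any number of edges. The central object is the non-local \FW\ boundary condition
\begin{equation}\label{eq:FW}
 p_1^v\,u(v)-\int_{\cE(v)}u_h'(v)\,p_2^v(dh)+\frac{p_3^v}{2}\,u''(v)-\int_{\cG\setminus\{v\}}\big(u(g)-u(v)\big)\,p_4^v(dg)=0,
\end{equation}
imposed at a vertex $v$ on the functions $u$ in the domain of the generator. The constants $p_1^v,p_3^v\ge0$ govern killing and stickiness, the measure $p_2^v$ on the set $\cE(v)$ of edge ends at $v$ governs reflection, and the measure $p_4^v$ governs jumps. Informally, a metric graph is a family of intervals and half lines whose ends are attached to vertices. A Brownian motion on it is a right continuous strong Markov process that moves as one-dimensional Brownian motion while it is inside an edge. Section~\ref{sec:def} makes this precise.

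On the half line, the boundary conditions were found by Feller \cite{Feller52} and Wentzell \cite{Wentzell}, and the paths by It\^o and McKean \cite{IM}. Kostrykin, Potthoff and Schrader \cite{KPS} treated finite graphs and processes that are continuous up to their lifetime. Werner \cite{WStar} admitted jumps and solved the problem for stars with finitely many rays: there, Brownian motions correspond one-to-one to conditions \eqref{eq:FW}, and each has a pathwise construction. Bobrowski and Pilipenko \cite{BP} recently gave another analytic and stochastic description of the same class. For general finite graphs, Werner showed that \eqref{eq:FW} is necessary \cite{WI} and that all admissible data are realized by some process \cite{WII}. Both results give only an inclusion for the domain of the generator, and its complete description is stated as unsolved in \cite{WI}.

On stars with infinitely many rays, continuous processes have been studied by Walsh \cite{Walsh}, Barlow, Pitman and Yor \cite{BPY}, and Chen and Fukushima \cite{CF}, among others. Touhami \cite{Touhami} has added stickiness and identified the generator. He also allows ray-dependent coefficients, which we do not consider. We know of no earlier classification with jumps for infinitely many edges or vertices.

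\subsection{Classification of Brownian Motions}
One would hope that on every metric graph the Brownian motions correspond one-to-one to the data of \eqref{eq:FW}. We show that this holds precisely when there are finitely many vertices, however many edges there are, and we find what replaces it otherwise.

Call a vertex \emph{stable} if the process started there needs a positive time to reach the set of the other vertices. If the vertex set is discrete, as it is for every locally finite graph, all vertices are stable. The results are as follows.
\begin{enumerate}
\item A Brownian motion satisfies \eqref{eq:FW} at $v$ with admissible data if and only if $v$ is stable. The data are unique up to a factor (Theorem~\ref{thm:feller}).
\item All admissible data are realized. They determine the process until it has changed its vertex infinitely often, which we call an explosion. Explosions can accumulate to explosions of higher order, and the remaining freedom is exactly one return kernel for each order. The generator is given by \eqref{eq:FW} and one boundary condition for each return kernel (Theorem~\ref{thm:class}).
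\item Condition \eqref{eq:FW} alone describes the generator if and only if there is no explosion, and this can be decided from the data (Theorem~\ref{thm:nonexp}).
\item Condition \eqref{eq:FW} holds for all Brownian motions if and only if the vertex set is discrete. With infinitely many vertices, explosions of every countable order occur (Theorem~\ref{thm:range}).
\end{enumerate}

\subsection{Construction Approach}
The basic unit is a \emph{step}: the path from one vertex until the first visit to another. We build it from a Poisson process of excursions. This is It\^o's synthesis \cite{Ito}, developed further in \cite{Rogers,Salisbury,Blumenthal}, and we use it in place of the subordinator formula of \cite{IM,WStar}. As $\cG$ need not be locally compact or separable, we verify the Markov property directly, through one martingale identity. For the converse, we read the data off the paths as expected discounted numbers of excursions. This replaces the compactness argument of \cite{WI}.

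Steps are then joined by revivals in the manner of \cite{INW,Meyer,WConcat}. The idea of restarting after an explosion, and of repeating this transfinitely, goes back to Doob's work on Markov chains \cite{Doob}. Return laws depending on the manner of escape belong to the boundary theory of Feller \cite{Feller57} and Chung \cite{Chung}, and our explosion criteria are analogues of the classical ones for chains \cite{Reuter}.

\subsection{Scope of the Results}
Processes with unstable vertices, which exist only where vertices accumulate, are not classified here. They can fail every condition of the form \eqref{eq:FW} (Example~\ref{ex:unstable}). For them we prove only that they are limits of the processes we construct (Proposition~\ref{prop:dense}). As in \cite{WStar,WI}, paths are right continuous in $\cG$ itself, so reflection at ideal boundary points is excluded by definition.

\section{Definitions and Fundamental Properties}\label{sec:def}

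\subsection{Metric Graphs}
A \emph{metric graph} consists of a non-empty countable set $\cV$ of vertices, a standard Borel space $\cE$ of edges, and measurable maps that give each edge $e$ a length $\rho_e\in(0,\infty]$, an initial vertex and, if $\rho_e<\infty$, a final vertex. Loops and multiple edges are allowed. We put
\[
 \cG^\circ=\{(e,x):e\in\cE,\ 0<x<\rho_e\},\qquad \cG=\cV\cup\cG^\circ,
\]
and identify $(e,0)$ and $(e,\rho_e)$ with the corresponding vertices. The edge ends at $v$ form the set $\cE(v)$, to which a loop contributes two elements. For $h\in\cE(v)$, let $\rho_h$ be the length of its edge and $(h,x)$ the point at distance $x$ along $h$. The derivative of $x\mapsto u(h,x)$ at $0$ is written $u_h'(v)$.

Let $d\le\infty$ be the path distance. We assume $d(v,w)>0$ for distinct vertices, so that $d$ is a metric. The set $\cV$ is closed, but it need not be discrete.

Measurability refers to the standard Borel structure that $\cG$ inherits from $\cE\times(0,\infty)$. Let $\cC_b$ be the algebra of bounded, measurable, $d$-continuous functions. With $b=1\wedge d(\cdot,\cV)$ and a Borel injection $\iota\colon\cE\to[0,1]$, the functions $1\wedge d(\cdot,v)$, $b$, $b\,\iota(e)$ and $b\arctan x$ form a countable separating family in $\cC_b$. Hence $\cC_b$ generates the $\sigma$-algebra, and right continuous adapted processes are progressive.

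\subsection{Markov Processes}
Adjoin an isolated cemetery $\D$ and write $\cG_\D$, $\cV_\D$ for the enlarged sets. Functions vanish at $\D$ unless stated otherwise. Let $\Omega$ be the space of right continuous paths in $\cG_\D$ that are absorbed at $\D$, with coordinates $X_t$ and shifts $\Theta_t$. We identify a process with its measurable family of laws $(\PV_g,g\in\cG)$ on $\Omega$, where $X_0=g$ holds $\PV_g$-a.s. Functionals and kernels on $\Omega$ may be universally measurable. The strong Markov property refers to the usual augmentation $(\sF_t)$ of the natural filtration.

For $\a>0$ and bounded measurable $u,f$, put $\kappa=\sqrt{2\a}$ and
\[
 U_\a f(g)=\EV_g\int_0^\infty e^{-\a t}f(X_t)\,dt,\qquad
 M_t=\int_0^te^{-\a s}f(X_s)\,ds+e^{-\a t}u(X_t),\quad t\le\infty.
\]
A law on $\Omega$ is called \emph{$U$-Markov} if $M$ is a martingale under it whenever $\a>0$, $f\in\cC_b$ and $u=U_\a f$. The following two lemmas are standard in substance, and Appendix~\ref{app} contains their proofs.

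\begin{lemma}\label{lem:markov}
A $U$-Markov law is determined by the distribution of $X_0$. If all $\PV_g$ are $U$-Markov and $U_\a f(X_t)$ is a.s.\ right continuous for all $\a>0$ and $f\in\cC_b$, then the process is strongly Markovian.
\end{lemma}

A \emph{piece} is a measurable family, indexed by the starting point, of laws of a right continuous path on a random interval $[0,\sigma]$ with $0<\sigma\le\infty$. We call $(u,f)$ \emph{fair} for the piece (at the given $\a$) if
\[
 \EV\big(F\cdot(M_\sigma-M_t);\,t<\sigma\big)=0
\]
for every starting point, every $t\ge0$ and every bounded functional $F$ of the path on $[0,t]$. Pieces are concatenated by starting each one, conditionally independently, at the terminal point of its predecessor. The resulting path stays at $\D$ once it gets there, and an infinite concatenation is sent to $\D$ after its total duration.

\begin{lemma}\label{lem:concat}
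If $(u,f)$ is fair for finitely many pieces, it is fair for their concatenation. Let $(\PV_g)$ be the infinite concatenation of copies of one piece, with resolvent $U$. If all pairs $(U_\a f,f)$ are fair for that piece, then all $\PV_g$ are $U$-Markov.
\end{lemma}

\subsection{Brownian Motions on Metric Graphs}
Put
\[
 H=\inf\{t>0:X_t\notin\cG^\circ\},\qquad T=\inf\{t\ge0:X_t\in\cV_\D\setminus\{X_0\}\}.
\]
For $g\in\cG^\circ$, let $\PV^0_g$ be the law of one-dimensional Brownian motion on the edge of $g$, started at $g$ and stopped at $H$. For $g\in\cV_\D$, let $\PV^0_g$ be the unit mass at the constant path.

\begin{definition}
A \emph{Brownian motion on $\cG$} is a right continuous strong Markov process which, started at any $g\in\cG^\circ$ and stopped at $H$, has law $\PV^0_g$. A vertex $v$ is \emph{stable} for it if $\PV_v(T>0)=1$. Its \emph{generator} is
\[
 \sA=\{(U_\a f,\ \a U_\a f-f): f\text{ bounded and measurable}\}.
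\]
\end{definition}

By right continuity, a vertex that is isolated in $\cV$ is always stable. By the resolvent equation, $\sA$ does not depend on $\a$. We use this full generator because $\cC_0(\cG)$ is not adequate without local compactness.

Let $\sD$ be the set of pairs $(u,a)$ of bounded measurable functions such that, on every closed edge, $u$ has an absolutely continuous derivative and $u''=2a$ a.e. With $f=\a u-a$, solving this differential equation shows that
\begin{equation}\label{eq:edge}
 (u,a)\in\sD\quad\Longleftrightarrow\quad u(g)=\EV^0_g(M_H)\ \text{ for all }g\in\cG^\circ.
\end{equation}
In particular $\sA\subseteq\sD$. Define $\varphi^v_\a(g)=\EV_g^0(e^{-\a H};X_H=v)$. Since
\[
 1-\varphi^v_\a(g)=\EV^0_g\Big(\int_0^H\a e^{-\a t}\,dt+e^{-\a H}\1_{\{X_H\ne v\}}\Big),
\]
formula \eqref{eq:edge} gives, for $(u,a)\in\sD$,
\begin{equation}\label{eq:bound}
 |u(g)-u(v)|\le\big(\|f\|_\infty/\a+2\|u\|_\infty\big)\big(1-\varphi^v_\a(g)\big).
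\end{equation}
The law of the exit time from an interval gives
\begin{equation}\label{eq:cosh}
 \varphi^v_\a(g)\le1/\cosh(\kappa\e)\quad\text{if }d(g,v)\ge\e.
\end{equation}
For $h\in\cE(v)$, the number $c_\a(h)=-(\varphi^v_\a)'_h(v)$ equals $\kappa$ on a half line, $\kappa\coth(\kappa\rho_h)$ on an edge to another vertex, and $\kappa\tanh(\kappa\rho_h/2)$ on a loop.

\begin{definition}
\emph{Data at $v$} consist of constants $p_1,p_3\ge0$, a measure $p_2$ on $\cE(v)$ and a measure $p_4$ on $\cG\setminus\{v\}$. They are \emph{admissible} if
\[
 N_v(\a):=p_1+\int c_\a\,dp_2+\a p_3+\int(1-\varphi^v_\a)\,dp_4<\infty,
\]
and if $p_2\ne0$ or $p_3>0$ or $p_4$ is infinite. For $(u,a)\in\sD$ we then put
\[
 B_v(u,a)=p_1u(v)-\int u_h'(v)\,p_2(dh)+p_3\,a(v)-\int\big(u(g)-u(v)\big)\,p_4(dg).
\]
A Brownian motion \emph{has these data at $v$} if $B_v$ vanishes on $\sA$. For a family $p=(p^v,v\in\cV)$ of admissible data, let $\sA(p)=\{(u,a)\in\sD:B_v(u,a)=0\text{ for all }v\}$.
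\end{definition}

Finiteness of $N_v(\a)$ does not depend on $\a$, because $1-\varphi^v_\a\le(1\vee\a/\a')(1-\varphi^v_{\a'})$. The integrals in $B_v$ converge absolutely by \eqref{eq:bound}. On finite graphs, admissibility is the condition of \cite{WStar,WI} without the normalization. In general, $p_2$ may be infinite if there are arbitrarily short loops.

We call a path \emph{tame} if $\varphi^v_1(X_s)\to1$ as $s\downarrow t$ whenever $X_t=v\in\cV$. By \eqref{eq:bound}, $u(X_t)$ is right continuous along tame paths for all $(u,a)\in\sD$. For countable ordinals, define
\[
 T_0=0,\qquad T_{\beta+1}=T_\beta+T\circ\Theta_{T_\beta},\qquad T_\lambda=\sup_{\beta<\lambda}T_\beta\ \text{ at limits }\lambda,\qquad \z_\g=T_{\omega^\g},
\]
where $\omega$ is the first infinite ordinal. Thus $\z_0=T$, the time $\z_1=\lim_nT_n$ is the first explosion, $\z_2$ is the first accumulation point of explosions, and so on. The event $\{\z_\g<\infty\}$, $\g\ge1$, is an \emph{explosion of order $\g$}.

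\begin{definition}
A \emph{return kernel of order $\g\ge1$} is a probability kernel $K$ from $\Omega$ to $\cG_\D$ such that, for tame $\xi$ with $\z_\g(\xi)<\infty$, the measure $K(\xi,\cdot)$ is unchanged when $\xi$ is killed at $\z_\g$ or shifted by some $t<\z_\g$. We write $Ku$ for the random variable $\int u(g)\,K(X,dg)$.
\end{definition}

We can now state the main results.

\begin{theorem}\label{thm:feller}
A Brownian motion has admissible data at a vertex $v$ if and only if $v$ is stable for it. These data are unique up to a positive factor.
\end{theorem}

\begin{theorem}\label{thm:class}
Let $p$ be a family of admissible data.
\begin{enumerate}
\item There is a Brownian motion $X^p$ with data $p$ which is at $\D$ from time $\z_1$ on. Every Brownian motion with data $p$, killed at $\z_1$, has the law of $X^p$.
\item Choose a return kernel $K_\g$ of order $\g$ for every countable ordinal $\g\ge1$. Put $X^1=X^p$, obtain $X^{\g+1}$ by reviving $X^\g$ again and again at $\z_\g$ according to $K_\g$, and take increasing limits at limit ordinals. From some countable ordinal on, all $X^\g$ equal one Brownian motion $X$ with data $p$. Every Brownian motion with data $p$ arises in this way, and it determines each $K_\g$ almost surely on $\{\z_\g<\infty\}$.
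\item The generator of $X$ consists exactly of those $(u,a)\in\sA(p)$ which satisfy, for all $\g\ge1$ and $g\in\cG$,
\begin{equation}\label{eq:infty}
 \lim_{t\uparrow\z_\g}u(X_t)=K_\g u\qquad\PV_g\text{-a.s.\ on }\{\z_\g<\infty\}.
\end{equation}
\end{enumerate}
\end{theorem}

For the next statement, let $Z_n=X^p_{T_n}$, with $Z_n=\D$ if $T_n=\infty$. Put $m(v)=\EV_v(1-e^{-T})$ and $m(\D)=1$. Both $m$ and the transition matrix of the chain $Z$ are explicit in the data, see \eqref{eq:chain}.

\begin{theorem}\label{thm:nonexp}
For admissible $p$ and $\a>0$, the following are equivalent:
\begin{enumerate}
\item $X^p$ does not explode, that is, $\z_1=\infty$ a.s.\ from every starting point;
\item $X^p$ is the only Brownian motion with data $p$;
\item the generator of $X^p$ is $\sA(p)$;
\item $(u,\a u)\in\sA(p)$ implies $u=0$;
\item $\sum_nm(Z_n)=\infty$ a.s.\ from every starting vertex.
\end{enumerate}
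They hold whenever $\inf_vm(v)>0$, in particular whenever $\cV$ is finite.
\end{theorem}

\begin{theorem}\label{thm:range}
Identify data that differ by a positive factor at each vertex.
\begin{enumerate}
\item All Brownian motions on $\cG$ have admissible data at all vertices if and only if $\cV$ is discrete. In this case, $p\mapsto X^p$ is a bijection onto the Brownian motions that have left limits in $\cG$ before their lifetime.
\item The map $p\mapsto X^p$ is a bijection onto all Brownian motions if and only if $\cV$ is finite. If $\cV$ is infinite, there is one $p$ such that, for every countable $\g\geq1$, some Brownian motion with data $p$ has an explosion of order $\g$.
\end{enumerate}
\end{theorem}

The following consequence answers the question of \cite{WI}. Here $\cC_0^2(\cG)$ consists of the $u\in\cC_0(\cG)$ whose second derivative on the edges extends to an element of $\cC_0(\cG)$.

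\begin{corollary}\label{cor:finite}
Let $\cV$ and $\cE$ be finite, and let every vertex lie on an edge. Then all admissible data belong to exactly one Brownian motion. It is a Feller process, and the domain of its $\cC_0$-generator is the set of all $u\in\cC^2_0(\cG)$ that satisfy \eqref{eq:FW} at every vertex.
\end{corollary}

\section{Construction up to the First Explosion}\label{sec:min}

\subsection{The Excursion Measure}
Fix a vertex $v$ and admissible data at $v$. Take It\^o's excursion measure of reflecting Brownian motion, normalized so that the excursions of height greater than $\e$ have mass $1/\e$. For $h\in\cE(v)$, let $\bn_h$ be its image when the excursion is placed on $h$ and stopped at $H$. We use the following standard facts \cite[Chapter~XII]{RY}. The measure $\bn_h$ is infinite. For $0<\e<\rho_h$, the hitting time $R$ of $(h,\e)$ satisfies
\begin{equation}\label{eq:sinh}
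 \bn_h(e^{-\a R})=\kappa/\sinh(\kappa\e).
\end{equation}
After $R$, or after a fixed time $r>0$ on $\{H>r\}$, the path continues according to the laws $\PV^0$. Define
\[
 \bn_v=\int\bn_h\,p_2(dh)+\int\PV^0_g\,p_4(dg)+p_1\PV^0_\D
\]
and
\[
 J=\int_0^He^{-\a t}f(X_t)\,dt+e^{-\a H}u(X_H)\1_{\{X_H\ne v\}},\qquad j(g)=\EV^0_g(J).
\]
Jumps to other vertices and to $\D$ thus count as excursions of duration zero.

If $f,u\ge0$, then $e^{-\a R}J\circ\Theta_R$ increases to $J$ as $\e\downarrow0$. As $j(v)=0$, formula \eqref{eq:sinh} yields $\bn_h(J)=j_h'(v)$, and this extends by linearity. The choice $f=\a$ and $u=1$ on $\cV_\D$ gives $j=1-\varphi^v_\a$, so
\begin{equation}\label{eq:N}
 N_v(\a)=\a p_3+\bn_v\big(1-e^{-\a H}\1_{\{X_H=v\}}\big).
\end{equation}
For $(u,a)\in\sD$ and $f=\a u-a$, formula \eqref{eq:edge} reads $u=j+u(v)\varphi^v_\a$. Inserting this into $B_v$ gives
\begin{equation}\label{eq:B}
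 B_v(u,a)=N_v(\a)\,u(v)-p_3f(v)-\bn_v(J).
\end{equation}

\subsection{A Single Step}
Let $(s,\xi_s)$ be the atoms of a Poisson random measure on $(0,\infty)\times\Omega$ with intensity $ds\otimes\bn_v$. Put
\[
 \tau_s=p_3s+\sum_{r\le s}H(\xi_r),\qquad S=\inf\{s:X_H(\xi_s)\ne v\},\qquad L_t=\inf\{s:\tau_s>t\}.
\]
By \eqref{eq:N}, $\tau$ is a finite subordinator, $\bn_v(X_H\neq v)$ and $p_4(\cV)$ are finite, and $S\in(0,\infty]$ is exponentially distributed. Admissibility means that $p_3>0$ or $\bn_v(H>0)=\infty$. So $\tau$ is strictly increasing and $L$ is continuous. For $t<\tau_S$, define
\[
 X_t=\begin{cases}\xi_s(t-\tau_{s-})&\text{if }\tau_{s-}\le t<\tau_s\text{ for some }s,\\ v&\text{otherwise.}\end{cases}
\]
If $S<\infty$, end the path at time $\tau_S$ in the point $X_H(\xi_S)$. Then $T=\tau_S>0$. We call this piece the \emph{step} from $v$ and denote its law by $\QV_v$. For $g\in\cG^\circ$, the step is $\QV_g=\PV^0_g$, with $T=H$.

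\begin{lemma}\label{lem:paths}
Almost surely, the step is right continuous and tame on $[0,T)$, and it has left limits at all finite times in $(0,T]$.
\end{lemma}

\begin{proof}
For $0<\e<1$, let $R$ be the first time at which an excursion has $1-\varphi^v_1(X_R)\ge\e$. Given the path up to $R$, the mean of $1-e^{-H}\1_{\{X_H=v\}}$ is $1-e^{-R}\varphi_1^v(X_R)\ge\e$. So $\bn_v(R<\infty)\le N_v(1)/\e$, and the times $s$ of such atoms do not accumulate.

Inside an excursion, the path is continuous along one closed edge. Any other $t<T$ has the form $t=\tau_s$, and $X_t=v$. As $t'\downarrow t$, the point $X_{t'}$ is $v$ or lies on an excursion $\xi_r$ with $s<r\le L_{t'}\downarrow s$. Therefore $\varphi^v_1(X_{t'})\to1$, and $X_{t'}\to v$ by \eqref{eq:cosh}. Left limits are obtained in the same way.
\end{proof}

From now on, a family $p$ of admissible data is given.

\begin{lemma}\label{lem:step}
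For bounded measurable $u,f$, we have
\begin{equation}\label{eq:stepmean}
 \QV_v(M_T)=\frac{p_3f(v)+\bn_v(J)}{N_v(\a)}.
\end{equation}
Consequently, $(u,\a u-f)\in\sA(p)$ if and only if
\begin{equation}\label{eq:step}
 u(g)=\QV_g(M_T)\quad\text{for all }g\in\cG.
\end{equation}
If $(u,\a u-f)\in\sD$ and $B_v(u,\a u-f)=0$, then $(u,f)$ is fair for the step from $v$ and for the steps from all points of $\cG^\circ$.
\end{lemma}

\begin{proof}
By \eqref{eq:N} and the exponential formula for Poisson measures, we have $\EV(e^{-\a\tau_s};s<S)=e^{-sN_v(\a)}$. The compensation formula therefore gives, for every $\Phi\ge0$,
\begin{equation}\label{eq:comp}
 \EV\sum_{s\le S}e^{-\a\tau_{s-}}\Phi(\xi_s)=\frac{\bn_v(\Phi)}{N_v(\a)},\qquad
 \EV\int_0^Te^{-\a t}\1_{\{X_t=v\}}\,dt=\frac{p_3}{N_v(\a)}.
\end{equation}
For the second identity, note that the integral equals $p_3\int_0^Se^{-\a\tau_s}ds$. This proves \eqref{eq:stepmean}, and the equivalence follows from \eqref{eq:edge} and \eqref{eq:B}.

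Fairness for a start in $\cG^\circ$ follows from \eqref{eq:edge} and the Markov property of $\PV^0$. For the start at $v$, fix $t$ and a bounded functional $F$ of the path on $[0,t]$ that vanishes on $\{T\le t\}$. Put $D=\tau_{L_t}\ge t$. The time $L_t$ is a stopping time of the Poisson measure, and $L_t\le S$ on $\{t<T\}$. If $L_t=S$, then $D=T$. If $L_t<S$, the path after $D$ is a fresh step from $v$. Since $u(v)=\QV_v(M_T)$, we get $\EV(F\cdot(M_T-M_D))=0$.

The difference $M_D-M_t$ vanishes unless $\tau_{s-}\le t<\tau_s$ for some atom. By the compensation formula,
\[
 \EV\big(F\cdot(M_D-M_t)\big)=\EV\int_0^S\1_{\{\tau_{s-}\le t\}}\,e^{-\a\tau_{s-}}\,\bn_v\big(F_s\cdot(M_H-M_{r_s});\,H>r_s\big)\,ds.
\]
Here $r_s=t-\tau_{s-}$, and $F_s(\xi)$ is the value of $F$ on the path up to $\tau_{s-}$ followed by $\xi$ on $[0,r_s]$. The formula applies because at most one atom contributes and the contribution is bounded. We have $r_s\ne0$ for all but at most one $s$. For $r_s>0$, the inner integral vanishes by the Markov property of $\bn_v$ at $r_s$ and \eqref{eq:edge}.
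\end{proof}

\subsection{The Minimal Brownian Motion}
We shall recognize all our processes by the following criterion.

\begin{lemma}\label{lem:crit}
Let $(\PV_g)$ be $U$-Markov laws on tame paths which, stopped at $T$, give the steps $\QV_g$. If $u=U_\a f$ satisfies \eqref{eq:step} for all $\a>0$ and all bounded measurable $f$, then $(\PV_g)$ is a Brownian motion with data $p$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:step} gives $(u,\a u-f)\in\sA(p)$. Hence $u(X_t)$ is right continuous, and Lemma~\ref{lem:markov} applies.
\end{proof}

Define $X^p$ as the infinite concatenation of steps. Its paths are tame, the $n$-th step ends at $T_n$, and it is at $\D$ from time $\z_1$ on. By construction, $u=U_\a f$ satisfies \eqref{eq:step}. So $(u,f)$ is fair for the step by Lemma~\ref{lem:step}. Lemmas~\ref{lem:concat} and~\ref{lem:crit} show that $X^p$ is a Brownian motion with data $p$.

The construction and \eqref{eq:stepmean} also give
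\begin{equation}\label{eq:chain}
 \PV_v(Z_1=w)=\frac{\bn_v(X_H=w)}{\bn_v(X_H\ne v)}\quad(w\ne v),\qquad
 m(v)=\frac{p_3+\bn_v(1-e^{-H})}{N_v(1)},
\end{equation}
with $Z_1=\D$ if $\bn_v(X_H\neq v)=0$.

\begin{example}
On a star with vertex $0$ and any standard Borel set of rays, \eqref{eq:stepmean} becomes
\[
 U_\a f(0)=\frac{2\int_\cE\int_0^\infty e^{-\kappa x}f(e,x)\,dx\,p_2(de)+p_3f(0)+\int\EV^0_g\big(\int_0^He^{-\a t}f(X_t)\,dt\big)\,p_4(dg)}{p_1+\kappa\,p_2(\cE)+\a p_3+\int(1-e^{-\kappa x})\,p_4(d(e,x))}.
\]
For finite $\cE$ this is the resolvent computed in \cite{WStar}.
\end{example}

\section{Boundary Conditions at the Vertices}\label{sec:feller}

We prove Theorem~\ref{thm:feller}. Throughout this section, $X$ is an arbitrary Brownian motion.

\subsection{Excursions}
Almost surely, from every rational time at which it is in $\cG^\circ$, the path runs continuously along its edge until it hits a vertex. Consider a maximal open time interval $(l,r)$ spent in $\cG^\circ$, which we call an excursion. The path is then continuous on $(l,r]$, stays on one closed edge, and has $X_r\in\cV$.

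By right continuity, every $t$ with $X_t\in\cG^\circ$ lies in some $[l,r)$, and there are two possibilities at $l$. Either $X_l$ is an interior point of the same edge, and we speak of a \emph{jump excursion}. Or $X_l$ is a vertex $w$. Since other vertices have positive distance from $w$, the edge coordinate then converges to an end $h\in\cE(w)$, and we speak of an excursion \emph{along $h$}.

Let $\cG_\e=\{g:d(g,\cV)\ge\e\}$. Let $R^\e_1$ be the entrance time into $\cG_\e$, and $R^\e_{k+1}$ the first entrance after the path has left $\cG^\circ$ following $R^\e_k$. From each of these stopping times, the path must travel a distance $\e$ to leave the edge. Hence
\[
 \EV_g\sum_ke^{-\a R^\e_k}\le\sum_{k\ge0}\cosh(\kappa\e)^{-k}<\infty.
\]
In particular $R_k^\e\to\infty$, and every excursion meeting $\cG_\e$ contains exactly one $R^\e_k$. The way in which this excursion started is known at time $R^\e_k$.

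\subsection{Existence of the Data}
Let $v$ be stable and fix $\a>0$. On $\{T<\infty\}$ we have $X_T\in\cV_\D$, as this set is closed. Moreover $X_T\ne v$ a.s.\ under $\PV_v$, since otherwise $T\circ\Theta_T=0$, contrary to stability and the strong Markov property. Before $T$, the path stays in $\cG^\circ\cup\{v\}$.

Let $\Gamma$ be the event that $T$ is finite and is not the right end of an excursion. For measurable $A\subseteq\cG^\circ$ and $w\in\cV\setminus\{v\}$, define
\begin{equation}\label{eq:data}
\begin{aligned}
 p_1&=\EV_v(e^{-\a T};\Gamma,\,X_T=\D),& p_3&=\EV_v\int_0^Te^{-\a t}\1_{\{X_t=v\}}\,dt,\\
 p_4(\{w\})&=\EV_v(e^{-\a T};\Gamma,\,X_T=w),& p_4(A)&=\EV_v\sum_{l<T}e^{-\a l}\1_A(X_l),
\end{aligned}
\end{equation}
where $l$ runs over the left ends of excursions. On $\{h\in\cE(v):\rho_h\ge2\e\}$, define the finite measure
\[
 \mu_\e(C)=\EV_v\sum_{k:\,R^\e_k<T}e^{-\a R^\e_k}\,\1\{R^\e_k\text{ lies in an excursion along some }h\in C\}.
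\]
For $\delta<\e$, such an excursion enters $\cG_\delta$ at $(h,\delta)$. It enters $\cG_\e$ exactly if it then reaches $(h,\e)$ before $v$. The strong Markov property at the times $R^\delta_k$ gives $\mu_\e=\frac{\sinh\kappa\delta}{\sinh\kappa\e}\,\mu_\delta$ on $\{\rho_h\ge2\e\}$. So there is a $\sigma$-finite measure $p_2$ on $\cE(v)$ with
\begin{equation}\label{eq:p2}
 \mu_\e=\frac{\kappa}{\sinh\kappa\e}\,p_2\quad\text{on }\{\rho_h\ge2\e\},\text{ for all }\e>0.
\end{equation}
Form $\bn_v$ from these data as in section~\ref{sec:min}. We claim that, for bounded $f,u\ge0$, with $u(\D)\ne0$ allowed,
\begin{equation}\label{eq:key}
 \EV_v(M_T)=p_3f(v)+\bn_v(J).
\end{equation}

Indeed, $M_T$ is the sum of three terms: the contribution of the time spent at $v$, the variable $e^{-\a T}u(X_T)\1_\Gamma$, and $\sum_{l<T}e^{-\a l}J\circ\Theta_l$. The first has mean $p_3f(v)$. The second has mean $p_1u(\D)+\int_\cV u\,dp_4$. We split the third by the type of the excursion.

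A jump excursion with $X_l\in\cG_\e$ starts at one of the times $R^\e_k$. By the strong Markov property, these excursions contribute $\int_{\cG_\e}j\,dp_4$, which increases to $\int_{\cG^\circ}j\,dp_4$ as $\e\downarrow0$. For the excursions along edge ends, the portions after the times $R^\e_k$ contribute
\[
 \int j(h,\e)\,\mu_\e(dh)=\int_{\{\rho_h\ge2\e\}}\bn_h\big(e^{-\a R}J\circ\Theta_R\big)\,p_2(dh),
\]
by \eqref{eq:sinh} and \eqref{eq:p2}, where $R$ is the hitting time of $(h,\e)$. As $\e\downarrow0$, the left side increases to the full contribution of these excursions, and the right side to $\int\bn_h(J)\,p_2(dh)$. This proves \eqref{eq:key}.

Taking $f=\a$ and $u=1$ in \eqref{eq:key} gives $N_v(\a)=1$. Suppose that $p_2=0$ and $p_4$ is finite. Then all excursions before $T$ are jump excursions, only finitely many of them start in any bounded time interval, and none starts at time $0$. As $T>0$, the process stays at $v$ for a positive time, so $p_3>0$. The data are therefore admissible.

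Finally, for $u=U_\a f$ the strong Markov property gives $u(v)=\EV_v(M_T)$. By \eqref{eq:key} and \eqref{eq:B}, $B_v$ vanishes on $\sA$.

\subsection{Uniqueness of the Data}

\begin{proposition}\label{prop:first}
If $X$ has admissible data at $v$, then $X$, started at $v$ and stopped at $T$, has the law $\QV_v$ built from these data.
\end{proposition}

\begin{proof}
Concatenate the step $\QV_v$ with the process $X$, regarded as a piece of infinite duration. Each pair $(U_\a f,f)$ is fair for the first piece by Lemma~\ref{lem:step}, and for the second by the Markov property. By Lemma~\ref{lem:concat}, the concatenation is $U$-Markov. By Lemma~\ref{lem:markov}, its law is $\PV_v$.
\end{proof}

In particular, $v$ is then stable. Since $\tau$ is strictly increasing, the excursions of a step are the intervals $(\tau_{s-},\tau_s)$, and $\Gamma$ is the event that $S<\infty$ and $H(\xi_S)=0$. By \eqref{eq:comp} and \eqref{eq:sinh}, formulas \eqref{eq:data} and \eqref{eq:p2} applied to $\QV_v$ return the given data divided by $N_v(\a)$. So the data are unique up to a factor, and Theorem~\ref{thm:feller} is proved.

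Applying Proposition~\ref{prop:first} at the times $T_n$ also completes the proof of Theorem~\ref{thm:class}~(i).

\section{Construction Beyond Explosions}\label{sec:beyond}

\subsection{Explosion Times}

\begin{lemma}\label{lem:zeta}
On tame paths, $T_\beta$ increases strictly as long as it is finite, and
\begin{equation}\label{eq:terminal}
 \z_\g=t+\z_\g\circ\Theta_t\qquad\text{for }\g\ge1,\ t<\z_\g.
\end{equation}
A Brownian motion with data $p$ has a.s.\ tame paths, and there is a countable $\g$ such that $\z_\g=\infty$ a.s.\ from every starting point.
\end{lemma}

\begin{proof}
Since $\varphi^v_1$ vanishes on $\cV_\D\setminus\{v\}$, tame paths have $T\circ\Theta_t>0$ for all $t$. Induction on $\delta$ gives $T_{\beta+\delta}=T_\beta+T_\delta\circ\Theta_{T_\beta}$.

If $t<\z_\g$, then $T_\beta\le t<T_{\beta+1}$ for some $\beta<\omega^\g$. We have $T_{\beta+1}=t+T_i\circ\Theta_t$ with $i=1$ or $i=2$. The second case occurs if the path is inside an edge at time $t$ and first returns to the vertex $X_{T_\beta}$. As $\beta+1+\omega^\g=\omega^\g=i+\omega^\g$, we obtain \eqref{eq:terminal}.

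For a Brownian motion with data $p$, the path between $T_\beta$ and $T_{\beta+1}$ is a step, by Proposition~\ref{prop:first}. So $\EV_v(e^{-T_\beta})$ decreases strictly in $\beta$ until it vanishes. No strictly decreasing family of reals is indexed by all countable ordinals, and $\cV$ is countable. Hence there is a countable $\beta$ with $T_\beta=\infty$ a.s.\ from every vertex, and then $T_{1+\beta}=\infty$ a.s.\ from every point. Countably many steps thus exhaust the time axis, and the path is tame.
\end{proof}

For $\g\ge1$, the time $\z_\g$ is determined by the path before $\z_\g$. It is predictable, being announced by $T_{\beta_n}\wedge n$ for any sequence $\beta_n\uparrow\omega^\g$.

\subsection{Transfinite Revivals}
Let return kernels $K_\g$ be given. We construct the processes $X^\delta$ by induction, together with the following statement:
\begin{enumerate}
\item[$(*)_\delta$] $X^\delta$ is a Brownian motion with data $p$ and is at $\D$ from time $\z_\delta$ on. For $1\le\g<\delta$, the process $X^\delta$ killed at $\z_\g$ is $X^\g$, and on $\{\z_\g<\infty\}$ the law of $X^\delta_{\z_\g}$ given the killed path is $K_\g$.
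\end{enumerate}
This holds for $X^1=X^p$. Once $X^\g$ is constructed, let $Y^\g$ be the piece that runs $X^\g$ until $\z_\g$ and, if this time is finite, draws its terminal point from $K_\g$.

\emph{Successor ordinals.} Let $X^{\g+1}$ be the infinite concatenation of copies of $Y^\g$. Its paths are tame, its $n$-th piece ends at $T_{\omega^\g n}$, and these times increase to $\z_{\g+1}$. Let $u=U_\a f$ be computed with its resolvent. By construction, $u(g)$ is the mean, for $X^\g$ started at $g$, of
\[
 I=\int_0^{\z_\g}e^{-\a s}f(X_s)\,ds+e^{-\a\z_\g}K_\g u.
\]
By \eqref{eq:terminal} and the shift invariance of $K_\g$,
\[
 I=\int_0^te^{-\a s}f(X_s)\,ds+e^{-\a t}\,I\circ\Theta_t\qquad\text{for all }t<\z_\g.
\]
The Markov property of $X^\g$ at fixed times $t$ shows that $(u,f)$ is fair for $Y^\g$. The strong Markov property at $T$ gives \eqref{eq:step}. By Lemmas~\ref{lem:concat} and~\ref{lem:crit}, $X^{\g+1}$ is a Brownian motion with data $p$. The rest of $(*)_{\g+1}$ follows from the construction and $(*)_\g$.

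\emph{Limit ordinals.} Choose $1\le\g_1<\g_2<\dots$ increasing to $\lambda$, and let $X^\lambda$ be the concatenation of $Y^{\g_1},Y^{\g_2},\dots$. By $(*)_{\g_{n+1}}$, the strong Markov property at $\z_{\g_n}$ and the shift invariance of $K_{\g_{n+1}}$, the piece $Y^{\g_n}$ followed by $Y^{\g_{n+1}}$ has the law of $Y^{\g_{n+1}}$. So the first $n$ pieces together form $Y^{\g_n}$. Hence $X^\lambda$ killed at $\z_{\g_n}$ is $X^{\g_n}$, and $X^\lambda$ is at $\D$ from time $\z_\lambda=\sup_n\z_{\g_n}$ on.

For non-negative $f_i$, the expectations of $f_1(X_{t_1})\cdots f_k(X_{t_k})$ under $X^{\g_n}$ therefore increase to those under $X^\lambda$. This is the increasing limit meant in Theorem~\ref{thm:class}, and it does not depend on the sequence $(\g_n)$. The simple Markov property and identity \eqref{eq:step} for the resolvent pass to the limit by monotone convergence. Lemma~\ref{lem:crit} now gives $(*)_\lambda$.

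\emph{Termination.} By $(*)$, the mean of $e^{-\z_\g}$ from a vertex $v$ is the same for all $X^\delta$ with $\delta\ge\g$. It decreases strictly in $\g$ as long as it is positive. As in Lemma~\ref{lem:zeta}, there is a countable $\g$ for which $X^\g$ has $\z_\g=\infty$ a.s.\ from every point. Then $X^\delta=X^\g$ for all $\delta\ge\g$. This is the process $X$ of the theorem, and $(*)$ shows that it determines each $K_\g$ a.s.\ on $\{\z_\g<\infty\}$.

\subsection{Recovering the Return Kernels}
Conversely, let $X$ be any Brownian motion with data $p$.

\begin{lemma}\label{lem:kernel}
For every $\g\ge1$ there is a return kernel $K_\g$ of order $\g$ which, under every $\PV_g$, is the conditional law of $X_{\z_\g}$ given $\sF_{\z_\g-}$ on $\{\z_\g<\infty\}$.
\end{lemma}

\begin{proof}
Identify $\cG_\D$ with a Borel subset of $[0,1]$, and let $\nu_g=\PV_g(X_{\z_\g}\in\cdot\,,\ \z_\g<\infty)$. Define $K_\g(\xi,\cdot)$ as the weak limit on $[0,1]$ of
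\[
 n\int_{\z_\g(\xi)-1/n}^{\z_\g(\xi)}\nu_{\xi(t)}\,dt,\qquad n\to\infty,
\]
if $0<\z_\g(\xi)<\infty$ and the limit exists and is a probability measure on $\cG_\D$. Otherwise, let it be the unit mass at $\D$. By \eqref{eq:terminal}, this is a return kernel.

For continuous $\chi$ on $[0,1]$, let $W_t$ be the c\`adl\`ag version of the bounded martingale $\EV_g\big(\chi(X_{\z_\g})\1_{\{\z_\g<\infty\}}\mid\sF_t\big)$. By \eqref{eq:terminal}, the Markov property and Fubini's theorem, a.s.\ $W_t=\nu_{X_t}(\chi)$ for almost all $t<\z_\g$. So on $\{\z_\g<\infty\}$ the averages of $\nu_{X_t}(\chi)$ converge to $W_{\z_\g-}$. As $\z_\g$ is predictable, this limit equals $\EV_g(\chi(X_{\z_\g})\mid\sF_{\z_\g-})$. Letting $\chi$ run through a countable dense set proves the claim.
\end{proof}

Build the processes $X^\g$ from these kernels. We check by induction that $X$ killed at $\z_\g$ is $X^\g$. For $\g=1$, this is Theorem~\ref{thm:class}~(i). The passage from $\g$ to $\g+1$ follows from Lemma~\ref{lem:kernel} and the strong Markov property at the times $T_{\omega^\g n}$. At limit ordinals, both processes are the same increasing limit. By Lemma~\ref{lem:zeta}, $X=X^\g$ for some countable $\g$. This proves Theorem~\ref{thm:class}~(ii).

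\subsection{The Generator}

\begin{proof}[Proof of Theorem~\ref{thm:class}~(iii)]
Let $(u,a)\in\sA$ and $f=\a u-a$. Then $(u,a)\in\sA(p)$, and $M$ is a bounded right continuous martingale. As $\z_\g$ is predictable, $M_{\z_\g-}=\EV_g(M_{\z_\g}\mid\sF_{\z_\g-})$ on $\{\z_\g<\infty\}$. By Lemma~\ref{lem:kernel}, this is \eqref{eq:infty}.

Conversely, let $(u,a)\in\sA(p)$ satisfy \eqref{eq:infty}, and put $f=\a u-a$. We show by induction on $\g\ge0$ that
\begin{equation}\label{eq:ind}
 u(g)=\EV_g(M_{\z_\g})\quad\text{for all }g\in\cG.
\end{equation}
For $\g=0$, this is \eqref{eq:step}. For $\g\ge1$, choose $\g_1\le\g_2\le\dots<\g$ such that $\beta_n=\omega^{\g_1}+\dots+\omega^{\g_n}$ increases to $\omega^\g$. The induction hypothesis and the strong Markov property give $u(g)=\EV_g(M_{T_{\beta_n}})$. By \eqref{eq:infty},
\[
 M_{T_{\beta_n}}\longrightarrow\int_0^{\z_\g}e^{-\a s}f(X_s)\,ds+e^{-\a\z_\g}K_\g u
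\]
boundedly and a.s., and the limit has the same mean as $M_{\z_\g}$. This proves \eqref{eq:ind}. Choosing $\g$ with $\z_\g=\infty$ a.s., we get $u=U_\a f$, so $(u,a)\in\sA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexp}]
By Theorem~\ref{thm:class}, (i) implies (ii) and (iii). If (i) fails, revival at a fixed vertex gives a second process with data $p$, so (ii) fails. Under (iii), $(u,\a u)\in\sA(p)$ implies $u=U_\a0=0$, which is (iv). The function $u(g)=\EV_g(e^{-\a\z_1})$ satisfies \eqref{eq:step} with $f=0$. Thus $(u,\a u)\in\sA(p)$, and (iv) implies (i).

Put $\eta_n=1-e^{-(T_{n+1}-T_n)}$, with $\eta_n=1$ if $T_{n+1}=\infty$. Then $\z_1<\infty$ exactly if $\sum_n\eta_n<\infty$. For a start at a vertex, $\EV(\eta_n\mid\sF_{T_n})=m(Z_n)$. As $0\le\eta_n\le1$, L\'evy's conditional Borel--Cantelli lemma gives $\{\z_1<\infty\}=\{\sum_nm(Z_n)<\infty\}$ a.s. So (i) and (v) are equivalent. The last assertion follows from (v), since $m>0$.
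\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Theorems~\ref{thm:class} and~\ref{thm:nonexp} give existence, uniqueness and $\sA=\sA(p)$. If $f\in\cC_0(\cG)$, then \eqref{eq:edge} shows $u=U_\a f\in\cC_0(\cG)$, so the process is Feller. Also $u''=2(\a u-f)\in\cC_0(\cG)$, and $B_v=0$ becomes \eqref{eq:FW}. Conversely, if $u\in\cC_0^2(\cG)$ satisfies \eqref{eq:FW} at every vertex, then $(u,u''/2)\in\sA(p)=\sA$. Hence $u=U_\a(\a u-u''/2)$ lies in the domain $U_\a\cC_0(\cG)$.
\end{proof}

\section{The Range of the Classification}

\subsection{Two Examples}
The first example shows that the boundary condition can fail at every accumulation point of $\cV$, even if admissibility is not required.

\begin{example}\label{ex:unstable}
Let $w_1,w_2,\ldots\ne v$ be distinct vertices converging to $v$. For $n\ge2$, let the process wait at $w_n$ for an exponential time $\eta_n$ of mean $2^{-n}$ and then jump to $w_{n-1}$, the $\eta_n$ being independent. Started at $v$, let it be at $w_n$ during $[\sum_{k>n}\eta_k,\sum_{k\ge n}\eta_k)$, and at $w_1$ afterwards. All other vertices, including $w_1$, are traps. Started in an edge, the process runs as Brownian motion until $H$ and continues as described.

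The paths are right continuous, and the process is Markovian by lack of memory. Since $U_\a f(w_n)\to U_\a f(v)$, Lemma~\ref{lem:markov} shows that it is a Brownian motion. The vertex $v$ is not stable.

Suppose that $B_v$ vanishes on $\sA$ for some data, admissible or not. We test with $u=U_\a f$. The choice $f=\a$ gives $u=1$, so $p_1=0$. Next, let $f$ be the indicator of $\cG\setminus\{w_1,w_2,\dots\}$. Then $u$ vanishes at $v$ and at the $w_n$ and is positive elsewhere, all $u_h'(v)$ are positive, and $a(v)=-1$. Hence $p_2=0$, $p_3=0$, and $p_4$ is carried by the $w_n$. Finally, $f=\1_{\{w_1\}}$ gives $u(w_n)>u(v)$ for all $n$, so $p_4=0$. Thus only the trivial condition holds at $v$.
\end{example}

\begin{example}\label{ex:ordinals}
Let $\cV$ be infinite, and choose distinct vertices $v_{i,n}$, $i,n\ge1$. At $v_{i,n}$, take $p_1=0$, $p_2=0$, $p_3=2^{-i-n}$, and let $p_4$ be the unit mass at $v_{i,n+1}$. At all other vertices, take $p_3=1$ and all other data zero. The step from $v_{i,n}$ waits for an exponential time of mean $2^{-i-n}$ and jumps to $v_{i,n+1}$.

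Given a countable $\g\ge1$, well-order the rows $(v_{i,n})_{n\ge1}$ in type $\omega^\g$. Let the process run through its current row, then through all later rows in this order, and then die. By lack of memory and Lemma~\ref{lem:crit}, this is a Brownian motion with the given data. Started in the first row, it makes at least $\omega^\g$ steps in a total time of finite mean. So $\z_\g<\infty$ a.s.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $\cV$ is discrete, all vertices are stable and Theorem~\ref{thm:feller} applies. Otherwise, Example~\ref{ex:unstable} applies. The map $p\mapsto X^p$ is injective by Theorem~\ref{thm:feller}, and $X^p$ has left limits before its lifetime by Lemma~\ref{lem:paths}.

Let $\cV$ be discrete, and let $X$ have data $p$ and left limits before its lifetime. On the event that $X$ is alive at $\z_1<\infty$, the vertices $X_{T_n}$ converge. This is impossible, because consecutive ones differ and $\cV$ is closed and discrete. So $X=X^p$ by Theorem~\ref{thm:class}~(i), which proves (i).

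A finite $\cV$ is discrete, so (ii) follows from Theorem~\ref{thm:nonexp} and Example~\ref{ex:ordinals}.
\end{proof}

\subsection{Approximation in the Unstable Case}
Applying Yosida's approximation at the vertices only, we see that the processes of section~\ref{sec:min} are dense among all Brownian motions.

\begin{proposition}\label{prop:dense}
Let $X$ be any Brownian motion, with resolvent $U$. There are admissible data $p^{(n)}$ without explosion whose resolvents $U^{(n)}$ satisfy $\|U^{(n)}_\a f-U_\a f\|_\infty\to0$ for all $\a>0$ and all $f$ in the uniform closure of the range of $U_\a$.
\end{proposition}

\begin{proof}
At $v$, take $p_1=1-nU_n1(v)$, $p_2=0$, $p_3=1/n$, and let $p_4$ be the restriction of $nU_n(v,\cdot)$ to $\cG\setminus\{v\}$. By \eqref{eq:chain}, $m\ge1/(n+1)$, so there is no explosion and the generator is $\sA(p^{(n)})$.

Let $u=U_\a f$ and $a=\a u-f$. Put $a_n=a$ on $\cG^\circ$ and $a_n=nU_na$ on $\cV$. Since $u=U_n(nu-a)$, we have $B_v(u,a_n)=u(v)-nU_nu(v)+U_na(v)=0$. Hence $u=U^{(n)}_\a(f+a-a_n)$, and
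\[
 \|U^{(n)}_\a f-U_\a f\|_\infty\le\a^{-1}\|nU_na-a\|_\infty.
\]
Along with $f$, the function $a$ lies in the closure of the range. So the right side tends to zero by the resolvent equation.
\end{proof}

\appendix

\section{Technical Proofs of Section~\ref{sec:def}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Let $F$ be a bounded functional of the path on $[0,t]$, and let $f\in\cC_b$. Under a $U$-Markov law, the functions $s\mapsto\EV(Ff(X_{t+s}))$ and $s\mapsto\EV(F\,\EV_{X_t}f(X_s))$ have the same Laplace transform. Both are right continuous, so they coincide. By the monotone class theorem, the same holds for all bounded measurable $f$, and this determines the finite-dimensional distributions from the law of $X_0$.

If $M$ is right continuous, it is a martingale for $(\sF_t)$. By optional stopping, the argument then applies with any stopping time in place of $t$.
\end{proof}

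\begin{proof}[Proof of Lemma~\ref{lem:concat}]
Let $\sigma_k$ be the end time of the $k$-th piece, with $\sigma_0=0$. On $\{\sigma_{k-1}\le t<\sigma_k\}$, condition on the first $k-1$ pieces. Then $F$ becomes a functional of the $k$-th piece up to the fixed time $t-\sigma_{k-1}$, so $F\cdot(M_{\sigma_k}-M_t)$ has mean zero on this event. By fairness at time $0$, each later piece adds an increment of conditional mean zero. Summing over $k\le n$ gives
\[
 \EV\big(F\cdot(M_{\sigma_n}-M_t);\,t<\sigma_n\big)=0.
\]
Now let the pieces be copies of each other, and let $u=U_\a f$. The process starts afresh at $\sigma_n$, so $M_{\sigma_n}$ may be replaced by $M_\infty$ in this identity. Let $n\to\infty$. On $\{t\ge\sup_n\sigma_n\}$ we have $X_t=\D$ and $M_t=M_\infty$. Hence $\EV(F\cdot(M_\infty-M_t))=0$.
\end{proof}

\end{document}
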